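\documentclass[aps,prl,twocolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\STF}{\mathrm{STF}}

\begin{document}
\title{Graviton lasing without mirrors from oscillators driven in quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
In a recent work, arXiv:2607.02068, Sen and Vedral found that a charged oscillator in a cavity amplifies gravitons exponentially once its phonons outnumber the photons. Their calculation keeps one graviton mode inside the device, as a mirror would, and holds the phonon and photon numbers fixed. We remove both assumptions and treat an arbitrary compact, time-reversal invariant harmonic medium radiating into free space. A single oscillator and cavity then has no net gain, for any charge and any squeezing, because emission at the sum of its two frequencies outweighs emission at their difference. Four copies driven in quadrature cancel the sum line and do lase. We find the largest gain that any such medium can have at a given stored energy, and we construct a medium that attains it. Under continuous pumping we prove a sharp threshold, above which the gravitons have $g^{(2)}(0)\to1$ and a Lorentzian line of Schawlow-Townes width. The threshold energy lies far beyond laboratory values.
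\end{abstract}
\maketitle

\textit{Introduction-} Single gravitons are exceedingly hard to detect \cite{Dyson}, so most low energy tests of quantum gravity look for graviton noise \cite{PWZ} or for gravitationally mediated entanglement \cite{Bose,MV}. A graviton laser would offer another route, and one based on ultra-cold neutrons was proposed in \cite{LP}. A basic obstacle is that no known material reflects gravitons, which has led to the proposal of a mirror based on graviton-photon conversion \cite{FPY}. Collective emission needs no mirror \cite{Dicke}. It has been studied for trapped bosons \cite{OW} and for boson clouds around black holes \cite{ABH,Liu}, where a mean-field treatment gives a pulse with a threshold \cite{LCL}.

Sen and Vedral \cite{SV}, building on \cite{ORM}, proposed a laboratory medium in which a phonon of a charged oscillator decays into a cavity photon and a graviton. For the graviton number they obtain
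\begin{equation}\label{eq:SV}
\dot n_G=\Gamma_{\rm GL}(\mathcal N-n_P)\,n_G+\Gamma_{\rm GL}\,\mathcal N(n_P+1),
\end{equation}
where $\mathcal N$ and $n_P$ are the phonon and photon numbers, and they use squeezing to reach $\mathcal N>n_P$. Eq.(\ref{eq:SV}) describes a graviton mode that never leaves the device, it treats $\mathcal N$ and $n_P$ as constants, and it leaves the coherence of the gravitons open. Pump depletion has been analysed for the closed three-mode system \cite{XR}, but that system also confines the graviton.

In this work, we let the gravitons escape and keep the phonons and photons as quantum variables. We first derive the master equation and show why inversion alone gives no gain. We then find the optimal gain, construct a medium that reaches it, and obtain the flux and coherence of its steady output. Finally, we estimate the threshold.

\textit{The model-} We consider finitely many masses $m_\alpha$ at positions $\bm r_\alpha+\hat{\bm u}_\alpha$, held by a rigid support whose quadrupole moment does not vary. They may couple to each other and to electromagnetic resonator modes through any quadratic Hamiltonian $\hat H_0$ that is positive definite and time-reversal invariant. The size $l$ of the system obeys $\Omega l\ll c$ for all its frequencies $\Omega$. We call this a harmonic medium. In normal modes, $\hat H_0=\sum_k\hbar\Omega_k\hat\psi_k^\dagger\hat\psi_k$ and
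\begin{equation}\label{eq:modes}
\sqrt{m_\alpha}\,\hat{\bm u}_\alpha=\sum_k\sqrt{\frac{\hbar}{2\Omega_k}}\;\bm e_{k\alpha}(\hat\psi_k+\hat\psi_k^\dagger).
\end{equation}
Time-reversal invariance allows us to choose the vectors $\bm e_{k\alpha}$ real. Modes of equal frequency form a \emph{band}. The coupling to gravitons is
\begin{equation}\label{eq:Hint}
\hat H_{\rm int}=-\tfrac14\,\ddot{\hat h}_{ij}\hat Q_{ij},\qquad
\hat Q=\STF\sum_\alpha m_\alpha(\bm r_\alpha+\hat{\bm u}_\alpha)^{\otimes2},
\end{equation}
where $\STF$ denotes the symmetric trace-free part. The energy in the fields and springs changes $\hat Q$ only at relative order $(\Omega l/c)^2$.

The system of \cite{SV}, which we call a \emph{cell}, is an oscillator of mass $m_0$, charge $q$ and frequency $\omega_0$ in a cavity of volume $V$ and frequency $\omega_P$. Its normal frequencies $\Omega_0>\Omega_P$ satisfy
\begin{equation}\label{eq:pol}
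(\Omega_0\pm\Omega_P)^2=(\omega_0\pm\omega_P)^2+\eta^2,\qquad \eta^2=\frac{q^2}{\varepsilon_0m_0V}.
\end{equation}
For small $q$ and $\omega_0>\omega_P$ the two modes are the phonon and the photon. Up to a total time derivative, eq.(\ref{eq:Hint}) equals the sum of the two terms of \cite{SV} that contain the graviton momentum, one of which is the trilinear vertex. Working in normal modes includes all orders in $q$.

\textit{The master equation-} We take the graviton vacuum as the bath. Let $\hat Q_\nu$ be the part of $\hat Q$ that lowers $\hat H_0$ by $\hbar\nu$, and let $\D[\hat L]\hat\rho=\hat L\hat\rho\hat L^\dagger-\frac12\{\hat L^\dagger\hat L,\hat\rho\}$. The Born-Markov and secular approximations give\footnote{The derivation and the longer proofs are in the end matter. Equations of this type for trapped matter appear in \cite{OW,TMB}.}
\begin{equation}\label{eq:ME}
\dot{\hat\rho}=\sum_{\nu>0}\frac{2G\nu^5}{5\hbar c^5}\sum_{ij}\D[\hat Q^{ij}_\nu]\hat\rho .
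\end{equation}
The emission lines lie at $\nu=\Omega$ and $\nu=\Omega\pm\Omega'$. We assume that different bands, or pairs of bands, give different lines, separated by much more than all decay rates. For two bands the only exact coincidences are $\Omega_0/\Omega_P=2$ and $3$.

We have omitted a conservative frequency shift. It commutes with the number of quanta in each band, so it does not affect the inequalities of Results 1 and 2. In the explicit lasers we neglect it together with all other anharmonicities, as in \cite{SV}. No further approximation is made below.

Choose a band of frequency $\Omega_P$ and call it the \emph{idler}. It has $d$ modes $\hat a_s$ with vectors $\bm f_{s\alpha}$, and number operator $\hat n_P$. A higher band $\Omega$ has modes $\hat\chi_p$, vectors $\bm e_{p\alpha}$, and number operator $\hat n_\Omega$. This pair of bands radiates at $\Omega\mp\Omega_P$ through
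\begin{equation}\label{eq:L}
\hat L^-=\sum_{ps}M_{ps}\,\hat a_s^\dagger\hat\chi_p,\qquad
\hat L^+=\sum_{ps}M_{ps}\,\hat a_s\hat\chi_p,
\end{equation}
with the real tensors $M_{ps}=\STF\sum_\alpha\bm e_{p\alpha}\otimes\bm f_{s\alpha}$. The graviton fluxes in the two lines are
\begin{equation}\label{eq:F}
\hat F^\mp_\Omega=\Gamma^\mp_\Omega\sum_{ij}\hat L^{\mp\dagger}_{ij}\hat L^\mp_{ij},\qquad
\Gamma^\mp_\Omega=\frac{2G\hbar}{5c^5}\frac{(\Omega\mp\Omega_P)^5}{\Omega\,\Omega_P}.
\end{equation}
The difference line is the lasing process of \cite{SV}. The sum line is off resonance for a single graviton mode, but in free space it is always open.

We allow zero-temperature losses, with rate $\kappa\ge0$ on the idler, and any drive that acts only on the other bands. Only the difference lines from higher bands add idler quanta. Hence $n_P=\av{\hat n_P}$, and the number $n_G$ of gravitons emitted into those lines, obey
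\begin{equation}\label{eq:bal}
\begin{split}
\dot n_P&\le\sum_{\Omega>\Omega_P}\av{\hat F^-_\Omega-\hat F^+_\Omega}-\kappa n_P,\\
\dot n_G&=\sum_{\Omega>\Omega_P}\av{\hat F^-_\Omega},\qquad n_G(0)=0.
\end{split}
\end{equation}

\textit{Why population inversion is not enough:} Let
$\hat S_\Omega=\Gamma^-_\Omega\sum_{spp'}(M_{ps}\!:\!M_{p's})\hat\chi_p^\dagger\hat\chi_{p'}$
be the spontaneous part of $\hat F^-_\Omega$, where the colon contracts both tensor indices. Define $n_{\rm sp}(t)=\int_0^t\sum_\Omega\av{\hat S_\Omega}\,dt'$. Let $R<1$ be the largest of the ratios $R_\Omega=\Gamma^-_\Omega/\Gamma^+_\Omega$.

\noindent\textbf{Result 1.} \emph{Suppose that the idler is nondegenerate, or that every band above it is. Then, for every state and at all times,}
\begin{equation}\label{eq:R1}
n_G(t)\le\frac{n_{\rm sp}(t)+R\,n_P(0)}{1-R}.
\end{equation}

To prove this, normal order eq.(\ref{eq:F}). Both $(\hat F^-_\Omega-\hat S_\Omega)/\Gamma^-_\Omega$ and $\hat F^+_\Omega/\Gamma^+_\Omega$ are sums of $(M_{ps}\!:\!M_{p's'})\hat\chi_p^\dagger\hat\chi_{p'}$ times an idler operator. That operator is $\hat a^\dagger_{s'}\hat a_s$ in the first case and $\hat a_s^\dagger\hat a_{s'}$ in the second. The two sums agree if $s=s'$ throughout. They also agree if $p=p'$ throughout, after we exchange $s$ and $s'$. Therefore
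\begin{equation}
\hat F^-_\Omega=\hat S_\Omega+R_\Omega\hat F^+_\Omega .
\end{equation}
Let $Z=n_G-n_{\rm sp}=\int_0^t\sum_\Omega R_\Omega\av{\hat F^+_\Omega}dt'$ count the stimulated gravitons. Integrating eq.(\ref{eq:bal}) gives
$0\le n_P(t)\le n_P(0)+n_{\rm sp}+Z-Z/R$.
Solving for $Z$ yields eq.(\ref{eq:R1}).

Result 1 applies to a cell, with
\begin{equation}\label{eq:R}
R=\left(\frac{\Omega_0-\Omega_P}{\Omega_0+\Omega_P}\right)^5 .
\end{equation}
Without a drive the number of quanta in the upper mode cannot exceed its initial mean $\mathcal N$, so $n_{\rm sp}\le\Gamma^-_{\Omega_0}\|M\|^2\mathcal N t$. The graviton number thus grows at most linearly, whatever the charge, the inversion or the squeezing. Near the frequency ratio of 3 used in \cite{SV} we have $R\simeq1/32$, and with an initially empty idler stimulated emission adds at most about $3\%$. The end matter shows that the conclusion survives if the direct graviton-photon term of \cite{SV} is restored. The same imbalance between two sidebands causes Doppler friction in optomechanics \cite{Ma}.

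\textit{The largest possible gain:} Gain therefore requires degenerate bands. The next result limits what degeneracy can achieve. Let $\Omega_0$ be the highest occupied band and put $\omega=\Omega_0-\Omega_P$.

\noindent\textbf{Result 2.} \emph{In every harmonic medium,}
\begin{equation}\label{eq:op}
\hat F^-_\Omega\le\Gamma^-_\Omega\,\hat n_\Omega(\hat n_P+d).
\end{equation}
\emph{If the medium is undriven and its initial energy is at most $E$, then $\dot n_P\le g_{\max}(n_P+d)-\kappa n_P$ and}
\begin{equation}\label{eq:R2}
n_G(t)\le(n_P(0)+d)\left(e^{g_{\max}t}-1\right),
\end{equation}
\emph{where}
\begin{equation}\label{eq:gmax}
g_{\max}=\frac{2G}{5c^5}\,\frac{E\,\omega^5}{\Omega_0^2\,\Omega_P}.
\end{equation}
\emph{The rate $g_{\max}$ cannot be replaced by a smaller one.}

The inequalities are proved in the end matter, and optimality is shown in the next section. The inequalities also hold for an extended array of compact media with no forces between them, so phase matching along such an array cannot beat eq.(\ref{eq:gmax}).

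The bound contains no mass, charge or squeezing parameter. Eq.(\ref{eq:ME}) commutes with the free evolution, so coherences between energy shells never affect the populations. A squeezed state therefore obeys Result 2 shell by shell, and squeezing raises the ceiling only through the energy that it adds.

\textit{Oscillators in quadrature for generating gain:} We now remove the sum line by interference, in the manner of a single-sideband modulator \cite{Hartley}. Label the corners of a square centred at the origin by $\alpha=1,\dots,4$ in cyclic order, and take
\begin{equation}\label{eq:sigma}
\sigma=\tfrac12(1,i,1,i),\qquad\sum_\alpha\sigma_\alpha^2=0,\qquad\sum_\alpha\sigma_\alpha\bm r_\alpha=0 .
\end{equation}
Suppose that the medium has two bands. Let them contain a pump mode $\hat\chi$ and an idler mode $\hat a$, whose complex vectors are $\sigma_\alpha\bm e$ and $\sigma_\alpha\bm f$. Let the remaining modes have patterns over the four corners that are orthogonal to $\sigma$.

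Consider the states in which only $\hat\chi$ and $\hat a$ are occupied. On them the amplitudes of the lines $\Omega_0+\Omega_P$, $2\Omega_0$ and $2\Omega_P$ are proportional to $\sum\sigma_\alpha^2$. The amplitudes of the lines $\Omega_0$ and $\Omega_P$ are proportional to $\sum\sigma_\alpha\bm r_\alpha$. All five vanish. The difference line is proportional to $\sum|\sigma_\alpha|^2=1$, and by orthogonality neither it nor its adjoint populates another mode. These states therefore form an invariant subspace, on which eq.(\ref{eq:ME}) is exactly
\begin{equation}\label{eq:ideal}
\dot{\hat\rho}=\Gamma\,\D[\hat a^\dagger\hat\chi]\hat\rho,\qquad
\Gamma=\Gamma^-_{\Omega_0}\,\|\STF(\bm e\otimes\bm f^*)\|^2 .
\end{equation}

Start with exactly $N$ pump quanta, an empty idler and no losses. The idler number $n$ then increases by one at the Dicke rate $\Gamma(N-n)(n+1)$ \cite{Dicke}, and $n_G=\av n$. With $g=\Gamma N$,
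\begin{gather*}
\tfrac{d}{dt}\av{n+1}=g\av{n+1}-\Gamma\av{n(n+1)},\\
\tfrac{d}{dt}\av{(n+1)(n+2)}\le2g\av{(n+1)(n+2)}.
\end{gather*}
The second relation gives $\av{n(n+1)}\le2e^{2gt}$, and the first then gives
\begin{equation}\label{eq:exp}
e^{gt}-\frac2N\,e^{2gt}\le n_G(t)+1\le e^{gt}.
\end{equation}
The graviton number grows exponentially until the pump is depleted, and no mirror is involved.

A first realization places one cell at each corner, with all four oscillators parallel. We find in the end matter that
\begin{equation}\label{eq:cellgain}
\frac{g}{g_{\max}}=\frac23\,\frac{\eta^2\omega_P^2}{(\Omega_0^2-\Omega_P^2)^2}\le\frac16 .
\end{equation}

A second realization uses four equal masses that move in the plane of the square, in the potential
\begin{equation}\label{eq:pot}
\begin{split}
&\frac{m_0}{4}(\Omega_0^2+\Omega_P^2)\sum_\alpha|\bm u_\alpha|^2\\
&+\frac{m_0}{2}(\Omega_0^2-\Omega_P^2)\,(\bm u_1\times\bm u_2+\bm u_3\times\bm u_4)_z .
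\end{split}
\end{equation}
Put $\bm\epsilon_\pm=(1,\pm i,0)/\sqrt2$ and $\sigma'=\frac12(1,i,-1,-i)$. Substitution in the equations of motion shows that $\sigma\bm\epsilon_-$, $\sigma'\bm\epsilon_-$ and their conjugates have frequency $\Omega_0$. The other four modes, obtained by exchanging $\bm\epsilon_-$ and $\bm\epsilon_+$, have frequency $\Omega_P$. The patterns $\sigma'$, $\sigma^*$ and $\sigma'^*$ are orthogonal to $\sigma$, so eq.(\ref{eq:ideal}) applies with $\bm e=\bm\epsilon_-$ and $\bm f=\bm\epsilon_+$. The tensor $\bm e\otimes\bm f^*=\bm\epsilon_-\otimes\bm\epsilon_-$ is symmetric, trace-free and of unit norm. Hence $g=g_{\max}$ with $E=N\hbar\Omega_0$, and eq.(\ref{eq:exp}) at large $N$ proves the optimality claimed in Result 2.

\textit{Generating a coherent beam:} We now damp all pump modes at a rate $\gamma>0$ and all idler modes at a rate $\kappa>0$. We also drive the mode $\hat\chi$ on resonance, so that without gravity it would hold a coherent state with $N$ quanta. The subspace above remains invariant, and
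\begin{equation}\label{eq:CW}
\dot{\hat\rho}=\mathcal L\hat\rho\equiv\left(\Gamma\D[\hat a^\dagger\hat\chi]+\kappa\D[\hat a]+\gamma\D[\hat\chi-\sqrt N]\right)\hat\rho .
\end{equation}
By a steady state we mean any limit of the time averages of $\hat\rho$, starting from the vacuum. Such limits exist.

The outgoing graviton field is sourced by $\hat L=\hat a^\dagger\hat\chi$. Its flux is $\Phi=\Gamma\av{\hat L^\dagger\hat L}$, and its normalized correlation functions $g^{(1)}$ and $g^{(2)}$ are those of $\hat L$ \cite{GC}. We write $g^{(1)}$ in the frame rotating at $\omega$, and define
\begin{equation}
C=\frac{\Gamma N}{\kappa},\quad\beta=\frac\Gamma\gamma,\quad Y=\sqrt C-1,\quad\bar n=\frac Y\beta .
\end{equation}

\noindent\textbf{Result 3.} \emph{In every steady state, $\Phi\le\kappa C/(1-C)$ if $C<1$. If $C>1$, then}
\begin{equation}\label{eq:flux}
\bar n-\frac12\le\frac\Phi\kappa\le\bar n+\frac1{2Y}.
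\end{equation}
\emph{For fixed $C>1$ and any fixed $\gamma/\kappa$, as $\beta\to0$,}
\begin{gather}
g^{(2)}(0)=1+O(\beta),\label{eq:g2}\\
\sup_{\tau\ge0}\left|g^{(1)}(\tau)-e^{-\kappa\tau/4\bar n}\right|=O(\sqrt\beta).\label{eq:g1}
\end{gather}

The flux therefore rises by a factor of order $1/\beta$ across $C=1$. Above this threshold the gravitons have the second-order coherence of a laser, and a Lorentzian line of full width $\kappa/2\bar n$. The leading terms have the forms familiar from optical lasers \cite{ST,SL}. Here they are obtained with controlled errors, without a mean-field approximation and without eliminating either mode. No squeezing is used, so squeezing is neither necessary nor sufficient for graviton lasing in free space.

\textit{Experimental feasibility:} By Result 2, net gain requires $g_{\max}>\kappa$. For an idler of quality factor $Q_P=\Omega_P/\kappa$ this reads
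\begin{equation}\label{eq:thr}
E\,Q_P>\frac{5c^5}{2G}\,\frac{\Omega_0^2\,\Omega_P^2}{\omega^5}.
\end{equation}
For the medium of eq.(\ref{eq:pot}), with $E=N\hbar\Omega_0$, this is exactly the condition $C>1$, so it is also sufficient.

Take frequencies near those of \cite{SV}, namely $\Omega_0\simeq1500\ {\rm s}^{-1}$ and $\Omega_P\simeq500\ {\rm s}^{-1}$. Then $\Gamma\lesssim2\times10^{-78}\ {\rm s}^{-1}$, so $\beta$ is extremely small for any realistic damping. However, even with $Q_P=10^{12}$, eq.(\ref{eq:thr}) requires $E\gtrsim5\times10^{37}$ J. A soft idler helps, since the right-hand side falls as $\Omega_P^2/\Omega_0^3$, but we know of no material that comes close. Our constructions also assume zero temperature and exactly degenerate bands. They establish what is possible in principle and are not proposals for a present-day experiment.

\textit{Naturally occurring phenomena:} The pattern $\sigma$ is complex, so the pump state breaks time reversal although the Hamiltonian does not. Rotation plays a similar role in the Chandrasekhar-Friedman-Schutz instability of stars \cite{Chandra,FS}, where a mode also grows by radiating gravitational waves. Rotating stars and boson clouds are not harmonic media in our sense, and we make no claim that eq.(\ref{eq:gmax}) applies to them.

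\textit{Conclusion-} We have replaced the single-mode rate equation (\ref{eq:SV}) by a treatment in which gravitons escape and the pump is depleted. A single oscillator and cavity then cannot lase, because the sum line removes idler quanta faster than stimulated emission creates them. Four cells driven in quadrature remove that line and give exponential growth. The gain of every harmonic medium is at most $g_{\max}$, and a medium of four masses attains this value. With a coherent drive, the output has a sharp threshold and the coherence of a laser, which settles for this model the question left open in \cite{SV}. Strongly anharmonic media lie outside our bound, and their optimal gain remains to be found.

\onecolumngrid
\section{End Matter}

\subsection{Deriving the master equation}
\noindent In a volume $V_G$, a graviton mode of frequency $\nu$ has zero-point strain $\sqrt{16\pi G\hbar/(c^2V_G\nu)}$ and a polarization tensor $\epsilon^\lambda(\bm n)$ of unit norm, where $\bm n$ is its direction. For a transition with quadrupole matrix element $T$, eq.(\ref{eq:Hint}) and the golden rule give the rate
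\begin{equation}\label{eq:rate}
\frac{G\nu^5}{4\pi\hbar c^5}\int d^2n\sum_\lambda|\epsilon^{\lambda*}\!:\!T|^2=\frac{2G\nu^5}{5\hbar c^5}\|T\|^2,
\qquad\text{since}\qquad\int d^2n\sum_\lambda|\epsilon^{\lambda*}\!:\!T|^2=\frac{8\pi}5\|T\|^2 .
\end{equation}
This is the standard quadrupole rate \cite{Weinberg}. The secular construction \cite{BP} assigns one dissipator with this rate to each component of $\hat Q_\nu$, which is eq.(\ref{eq:ME}). By eq.(\ref{eq:modes}), the part of $\hat Q$ that is bilinear in the band $\Omega$ and the idler is
$\hbar(\Omega\Omega_P)^{-1/2}\sum_{ps}M_{ps}(\hat\chi_p+\hat\chi_p^\dagger)(\hat a_s+\hat a_s^\dagger)$.
This gives eqs.(\ref{eq:L}) and (\ref{eq:F}).

Inserting eq.(\ref{eq:modes}) in the commutator of position and velocity gives the sum rule
\begin{equation}\label{eq:TRK}
\sum_ke^i_{k\alpha}e^j_{k\alpha'}=\delta_{\alpha\alpha'}\delta^{ij},
\end{equation}
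where $i,j$ run over the allowed directions of motion.

\subsection{The oscillator and cavity}
\noindent With rescaled oscillator and cavity coordinates $X$ and $A$, the Lagrangian of a cell is
$\frac12(\dot X^2-\omega_0^2X^2+\dot A^2-\omega_P^2A^2)+\eta A\dot X$.
Its squared normal frequencies are the roots of $P(z)=(z-\omega_0^2)(z-\omega_P^2)-\eta^2z$. This gives $\Omega_0\Omega_P=\omega_0\omega_P$ and eq.(\ref{eq:pol}).

Let $e$ and $f$ be the weights of the two modes in $X$. Eq.(\ref{eq:TRK}) gives $e^2+f^2=1$, and the static response of $X$ gives $e^2/\Omega_0^2+f^2/\Omega_P^2=1/\omega_0^2$. Hence
\begin{equation}
e^2f^2=\frac{(\Omega_0^2-\omega_P^2)(\omega_P^2-\Omega_P^2)}{(\Omega_0^2-\Omega_P^2)^2}=\frac{-P(\omega_P^2)}{(\Omega_0^2-\Omega_P^2)^2}=\frac{\eta^2\omega_P^2}{(\Omega_0^2-\Omega_P^2)^2}\le\frac14 .
\end{equation}
For motion along one axis $\|M\|^2=\frac23e^2f^2$, which proves eq.(\ref{eq:cellgain}).

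We next check that Result 1 does not rely on dropping the direct graviton-photon term. For the polarization kept in \cite{SV,ORM}, their complete interaction is $\frac12\dot hX\dot X+\frac12h(\dot A^2-\omega_P^2A^2)$. Up to a total derivative this equals $-\frac12h\Theta$, with
\begin{equation}
\Theta=\tfrac12\tfrac{d^2}{dt^2}X^2-\dot A^2+\omega_P^2A^2 .
\end{equation}
Write $X=X_0\hat\chi+X_P\hat a+\text{h.c.}$ with real coefficients. The equation of motion for $X$ gives the coefficients of $A$ as $A_k=i(\Omega_k^2-\omega_0^2)X_k/(\eta\Omega_k)$. Since $P(\omega_0^2)=-\eta^2\omega_0^2$, we have $A_0A_P=-A_0A_P^*=(\omega_0/\omega_P)X_0X_P$. The coefficients of $\hat a^\dagger\hat\chi$ (upper signs) and $\hat a\hat\chi$ (lower signs) in $\Theta$ are therefore
\begin{equation}
X_0X_P\left[-(\omega_0\mp\omega_P)^2-\eta^2+2\omega_0(\omega_0\mp\omega_P)\right]=X_0X_P\,(\omega_0^2-\omega_P^2-\eta^2).
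\end{equation}
They are equal. If this coupling is extended to gravitons of all frequencies, the rate per unit solid angle in a line $\nu$ is proportional to $\nu|\Theta_\nu|^2$. The proof of Result 1 then applies, with the exponent in eq.(\ref{eq:R}) changed from 5 to 1.

\subsection{Proof of the bound on the gain}
\noindent For complex vectors $w$ and $z$, put $\bm e_\alpha(w)=\sum_pw_p\bm e_{p\alpha}$ and $\bm f_\alpha(z)=\sum_sz_s\bm f_{s\alpha}$. By eq.(\ref{eq:TRK}), the matrix whose columns are the mode vectors has operator norm one. Thus $\sum_\alpha|\bm e_\alpha(w)|^2\le|w|^2$ and $\sum_\alpha|\bm f_\alpha(z)|^2\le|z|^2$. The map $\STF$ is an orthogonal projection, so the triangle and Cauchy-Schwarz inequalities give
\begin{equation}\label{eq:CS}
\Big\|\sum_{ps}M_{ps}w_pz_s^*\Big\|\le\sum_\alpha|\bm e_\alpha(w)|\,|\bm f_\alpha(z)|\le|w|\,|z| .
\end{equation}
The operator $\hat F^-_\Omega$ is antinormally ordered in the idler. In terms of idler coherent states $|z\rangle$ it therefore reads
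\begin{equation}
\hat F^-_\Omega=\Gamma^-_\Omega\int\frac{d^{2d}z}{\pi^d}\,|z\rangle\langle z|\otimes\sum_{ij}\hat B_{ij}(z)^\dagger\hat B_{ij}(z),\qquad\hat B(z)=\sum_{ps}M_{ps}z_s^*\hat\chi_p .
\end{equation}
The last factor is a one-body operator, and by eq.(\ref{eq:CS}) it is at most $|z|^2\hat n_\Omega$. The integral of $|z|^2|z\rangle\langle z|$ is $\hat n_P+d$, which proves eq.(\ref{eq:op}).

The function $(\Omega-\Omega_P)^5/\Omega^2$ increases for $\Omega>\Omega_P$. On states with no quanta above $\Omega_0$ we therefore have $\sum_\Omega\Gamma^-_\Omega\hat n_\Omega\le(g_{\max}/E)\hat H_0$. No jump raises the energy or moves a quantum to a higher band, so $\sum_\Omega\av{\hat F^-_\Omega}\le g_{\max}(n_P+d)$ at all times. Eq.(\ref{eq:bal}) now gives the stated inequality for $\dot n_P$. It follows that $n_P+d\le(n_P(0)+d)e^{g_{\max}t}$, and integrating $\dot n_G$ gives eq.(\ref{eq:R2}).

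Consider finally an array of compact media, whose light crossing time is short compared with the decay times. Let $\bm R_\alpha$ be the centre of the medium that contains the mass $\alpha$. In each direction, its tensor $T_\alpha=\STF(\bm e_\alpha\otimes\bm f_\alpha^*)$ contributes the amplitude $\sqrt{5/8\pi}\,e^{-i\nu\bm n\cdot\bm R_\alpha/c}\,\epsilon^{\lambda*}\!:\!T_\alpha$. By eq.(\ref{eq:rate}), this function of $(\bm n,\lambda)$ has $L^2$ norm $\|T_\alpha\|$. Eq.(\ref{eq:CS}) therefore holds with the $L^2$ norm on its left-hand side, and the rest of the proof is unchanged.

\subsection{Deriving the steady state}
\noindent\textit{An exact representation:} Let $|x,n\rangle$ be the product of a pump coherent state of real amplitude $x\sqrt{\kappa/\Gamma}$ and an idler number state, and put $y=\beta(n+1)$. For a coherent state of real amplitude $\zeta$, one has $\D[\hat\chi-\zeta_0]|\zeta\rangle\langle\zeta|=\frac12(\zeta_0-\zeta)\partial_\zeta|\zeta\rangle\langle\zeta|$. On a projector $|x,n\rangle\langle x,n|$, the term $\Gamma\D[\hat a^\dagger\hat\chi]$ acts as $\Gamma(n+1)\D[\hat\chi]$ plus a jump $n\to n+1$ at the rate $\kappa x^2(n+1)$. Eq.(\ref{eq:CW}) is therefore solved exactly by averaging these projectors over a piecewise deterministic Markov process \cite{Davis}, whose generator is
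\begin{equation}\label{eq:gen}
\G\phi=\frac\gamma2\left[\sqrt C-x(1+y)\right]\partial_x\phi+\kappa x^2(n+1)\left[\phi(n+1)-\phi(n)\right]+\kappa n\left[\phi(n-1)-\phi(n)\right].
\end{equation}
Starting from the vacuum, $x$ stays in $[0,\sqrt C]$. The jump rates are at most linear in $n$, so the process does not explode. For $W=y+(\kappa/\gamma)x^2$ we find
\begin{equation}\label{eq:W}
\G W=\kappa\left(\beta-y+\sqrt C\,x-x^2\right)\le-\kappa W+\text{const}.
\end{equation}
Jumps change $W$ by $\pm\beta$, so Taylor's formula gives $\G W^k\le-\frac\kappa2W^k+\text{const}$ for each integer $k\ge1$. The time averages are thus tight, and their limits are stationary laws with all moments finite. For any such law, $\av{\G\phi}=0$ whenever $\phi$ is smooth in $x$ and, together with $\partial_x\phi$, polynomially bounded in $n$.

\medskip
\noindent\textit{The flux:} Taking $\phi=n$ gives $\Phi=\kappa\av{x^2(n+1)}=\kappa\av n$. Since $x^2\le C$, we get $\Phi\le C(\Phi+\kappa)$, which is the bound below threshold.

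Now let $C>1$, and let $P_0$ be the probability that $n=0$. We take in turn $\phi=W$, $\phi=\sum_{k=1}^n1/k$ and $\phi=\ln(x+\epsilon)$, with $\epsilon\to0$ by monotone convergence. These give
\begin{equation}\label{eq:three}
\beta\av n=\sqrt C\av x-\av{x^2},\qquad\av{x^2}=1-P_0,\qquad\sqrt C\av{1/x}=1+\beta+\beta\av n .
\end{equation}
Together they imply $\sqrt C\av{1/x-x}=\beta+P_0$. Using $(x-1)^2(1+1/x)=x^2-1+1/x-x$, we obtain the exact sum rule
\begin{equation}\label{eq:sum}
\sqrt C\,\big\langle(x-1)^2(1+1/x)\big\rangle+YP_0=\beta .
\end{equation}
With $\delta=\av{(x-1)^2}$, this shows that $\sqrt C\,\delta+YP_0\le\beta$. Substituting $\av x=1-(P_0+\delta)/2$ in the first of eqs.(\ref{eq:three}) gives
\begin{equation}
\beta\av n=Y+\tfrac12P_0-\tfrac12\left(\sqrt C\,\delta+YP_0\right).
\end{equation}
The bracket lies in $[0,\beta]$ and $P_0$ lies in $[0,\beta/Y]$, which proves eq.(\ref{eq:flux}).

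\medskip
\noindent\textit{Intensity fluctuations:} From here on $\beta\le1$, and implied constants depend only on $C$, $\kappa$ and $\gamma$. Put
\begin{equation}
w=y-Y+\frac\kappa\gamma(x^2-1),\qquad r=\beta+\sqrt C(x-1)-\Big(1-\frac\kappa\gamma\Big)(x^2-1).
\end{equation}
Eq.(\ref{eq:W}) becomes $\G w=-\kappa(w-r)$. Since $x$ is bounded and $\delta\le\beta$, we have $\av{r^2}=O(\beta)$. Taking $\phi=w^2$ gives $\av{w^2}=\av{wr}+\beta^2\av n$, and hence $\av{w^2}\le\av{r^2}+2\beta^2\av n=O(\beta)$. For the scaled intensity $I=x^2y$ it follows that
\begin{equation}\label{eq:conc}
\av{(y-Y)^2}=O(\beta),\qquad\av{(I-Y)^2}=O(\beta),\qquad\av I=\beta\av n=Y+O(\beta).
\end{equation}
Therefore
\begin{equation}
g^{(2)}(0)=\frac{\av{x^4(n+1)(n+2)}}{\av{x^2(n+1)}^2}=\frac{\av{I^2}+\beta\av{x^2I}}{\av I^2}=1+O(\beta),
\end{equation}
which is eq.(\ref{eq:g2}).

\medskip
\noindent\textit{Small idler numbers are rare:} The linewidth requires a bound on the probability of small $y$. Put $y_0=Y/2$, $\mu=2\sqrt C/(1+y_0)^2$ and $\varepsilon=C/(1+y_0)^2-1>0$. Minimizing over $x$ shows that
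\begin{equation}
J\equiv x^2-1+\mu\left[\sqrt C-x(1+y)\right]\ge\varepsilon\qquad\text{for }y\le y_0 .
\end{equation}
Let $\varphi(x)=\theta e^{2\kappa\mu x/\gamma}$, with $\theta>0$ so small that $\varphi_*\equiv\varphi(\sqrt C)\le\min\{1,\varepsilon/(2+C)\}$. Define $\Psi=e^{-(n+1)\varphi(x)}$. The inequalities $e^{-\varphi}-1\le-\varphi+\varphi^2/2$ and $e^\varphi-1\le\varphi+\varphi^2$ give
\begin{equation}
\G\Psi\le-\kappa(n+1)\varphi\left[J-(1+C/2)\varphi\right]\Psi .
\end{equation}
For $y\le y_0$ the right-hand side is at most $-\kappa\theta\varepsilon\Psi/2$. For $y>y_0$ it is bounded above by a constant times $(n+1)^2e^{-\theta(n+1)}$, which is $O(e^{-\theta y_0/2\beta})$. Thus $\av{\G\Psi}=0$ implies $\av{\Psi\,\bm1_{y\le y_0}}=O(e^{-\theta y_0/2\beta})$. Put $y_1=\theta y_0/4\varphi_*<y_0$. Since $\Psi\ge e^{-\theta y_0/4\beta}$ for $y\le y_1$, we conclude that
\begin{equation}\label{eq:tail}
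\mathrm{Prob}(y\le y_1)=O\big(e^{-\theta y_0/4\beta}\big).
\end{equation}

\medskip
\noindent\textit{The linewidth:} For the steady state $\hat\rho$ and operators $\hat A$, $\hat B$, define
$(\hat A,\hat B)_\tau=\mathrm{tr}[\hat A^\dagger e^{\mathcal L\tau}(\hat B\hat\rho)]$ and $\|\hat A\|_\rho^2=\mathrm{tr}[\hat A^\dagger\hat A\hat\rho]$.
The Schwarz inequality for completely positive maps, together with stationarity, gives $|(\hat A,\hat B)_\tau|\le\|\hat A\|_\rho\|\hat B\|_\rho$. By the regression formula, $g^{(1)}(\tau)=(\hat L,\hat L)_\tau/\|\hat L\|_\rho^2$.

Let $\hat U=\sum_n|n+1\rangle\langle n|$ be the phase operator of the idler \cite{SG}, and put $\ell^2=\kappa\bar n/\Gamma$. Then $\hat L|x,n\rangle=\ell\sqrt{I/Y}\,\hat U|x,n\rangle$. Eq.(\ref{eq:conc}) gives $\|\hat L/\ell-\hat U\|^2_\rho\le\av{(I/Y-1)^2}=O(\beta)$. Hence, uniformly in $\tau$,
\begin{equation}\label{eq:LU}
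g^{(1)}(\tau)=(\hat U,\hat U)_\tau+O(\sqrt\beta).
\end{equation}
With $s_n=(\sqrt{n+1}-\sqrt n)^2$, direct evaluation of the adjoint of eq.(\ref{eq:CW}) on number states gives
$\mathcal L^\dagger\hat U=-\frac12\hat U\,(\Gamma\hat\chi^\dagger\hat\chi\,s_{\hat n+1}+\kappa s_{\hat n})$.
Put $\Delta=\kappa/4\bar n$, $v_n=4\bar ns_n$ and $\hat K=\mathcal L^\dagger\hat U+\Delta\hat U$. Including the Poisson variance of $\hat\chi^\dagger\hat\chi$ in a coherent state, we find
\begin{equation}\label{eq:K}
\frac{\|\hat K\|_\rho^2}{\Delta^2}=\Big\langle\Big(1-\frac{x^2v_{n+1}+v_n}2\Big)^2\Big\rangle+\frac{\beta\gamma}{4\kappa}\av{x^2v_{n+1}^2}.
\end{equation}
For $y>y_1$, the bounds $1/[4(n+1)]\le s_n\le1/(4n)$ show that $v_n$ and $v_{n+1}$ are bounded and equal to $1+O(|y-Y|+\beta)$. For $y\le y_1$ they are at most $4Y/\beta$, and eq.(\ref{eq:tail}) makes their contribution exponentially small. By eqs.(\ref{eq:sum}) and (\ref{eq:conc}), the right-hand side of eq.(\ref{eq:K}) is therefore $O(\beta)$.

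Finally, $\frac d{d\tau}(\hat U,\hat U)_\tau=-\Delta(\hat U,\hat U)_\tau+(\hat K,\hat U)_\tau$ and $(\hat U,\hat U)_0=1$. Integrating,
\begin{equation}
\left|(\hat U,\hat U)_\tau-e^{-\Delta\tau}\right|\le\int_0^\tau e^{-\Delta(\tau-\tau')}\|\hat K\|_\rho\,d\tau'\le\frac{\|\hat K\|_\rho}{\Delta}=O(\sqrt\beta).
\end{equation}
Together with eq.(\ref{eq:LU}), this proves eq.(\ref{eq:g1}) and completes the proof of Result 3.

\begin{thebibliography}{99}
\bibitem{Dyson} F. Dyson, Int. J. Mod. Phys. A \textbf{28}, 1330041 (2013).
\bibitem{PWZ} M. Parikh, F. Wilczek, and G. Zahariade, Phys. Rev. Lett. \textbf{127}, 081602 (2021).
\bibitem{Bose} S. Bose \textit{et al.}, Phys. Rev. Lett. \textbf{119}, 240401 (2017).
\bibitem{MV} C. Marletto and V. Vedral, Phys. Rev. Lett. \textbf{119}, 240402 (2017).
\bibitem{LP} A. Landry and M. B. Paranjape, Int. J. Mod. Phys. D \textbf{25}, 1644016 (2016).
\bibitem{FPY} T. Forget, M. B. Paranjape, and U. Yajnik, ``Reflecting gravitons: The graviton laser and the Gertsenshtein effect'', arXiv:2605.14050.
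\bibitem{Dicke} R. H. Dicke, Phys. Rev. \textbf{93}, 99 (1954).
\bibitem{OW} T. Oniga and C. H.-T. Wang, ``Quantum coherence, radiance, and resistance of gravitational systems'', arXiv:1701.04122.
\bibitem{ABH} A. Arvanitaki, M. Baryakhtar, and X. Huang, Phys. Rev. D \textbf{91}, 084011 (2015).
\bibitem{Liu} J. Liu, ``Gravitational laser: the stimulated radiation of gravitational waves from the clouds of ultralight bosons'', arXiv:2401.16096.
\bibitem{LCL} Z.-H. Lyu, R.-G. Cai, and J. Liu, ``Self-stimulated avalanche in superradiant axion clouds'', arXiv:2606.10776.
\bibitem{SV} S. Sen and V. Vedral, ``Towards graviton lasing from squeezed ultra-cold systems'', arXiv:2607.02068.
\bibitem{ORM} S. Sen and V. Vedral, ``\,`Seeing' the quantum ripples of spacetime'', arXiv:2604.11474.
\bibitem{XR} W. Xing and T. C. Ralph, ``Analytic solutions to fully quantized parametric amplification'', arXiv:2610.39387.
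\bibitem{TMB} M. Toro\v{s}, A. Mazumdar, and S. Bose, ``Loss of coherence and coherence protection from a graviton bath'', arXiv:2008.08609.
\bibitem{Ma} Y. Ma, D. G. Blair, C. Zhao, and W. Kells, ``Extraction of energy from gravitational waves by laser interferometer detectors'', arXiv:1403.3186.
\bibitem{Hartley} R. V. L. Hartley, ``Modulation system'', U.S. Patent 1,666,206 (1928).
\bibitem{GC} C. W. Gardiner and M. J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
\bibitem{ST} A. L. Schawlow and C. H. Townes, Phys. Rev. \textbf{112}, 1940 (1958).
\bibitem{SL} M. O. Scully and W. E. Lamb, Phys. Rev. \textbf{159}, 208 (1967).
\bibitem{Chandra} S. Chandrasekhar, Astrophys. J. \textbf{161}, 561 (1970).
\bibitem{FS} J. L. Friedman and B. F. Schutz, Astrophys. J. \textbf{222}, 281 (1978).
\bibitem{Weinberg} S. Weinberg, \textit{Gravitation and Cosmology} (Wiley, New York, 1972), Sec. 10.8.
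\bibitem{BP} H.-P. Breuer and F. Petruccione, \textit{The Theory of Open Quantum Systems} (Oxford University Press, 2002), Sec. 3.3.
\bibitem{Davis} M. H. A. Davis, J. R. Stat. Soc. B \textbf{46}, 353 (1984).
\bibitem{SG} L. Susskind and J. Glogower, Physics \textbf{1}, 49 (1964).
\end{thebibliography}
\end{document}
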